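\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sss}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\qed}{\hfill q.e.d.\medskip}
\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{de}[te]{Definition}
\newtheorem{notation}[te]{Notation}
\newtheorem{rem}[te]{Remark}
\newtheorem{reminder}[te]{Reminder}
\newtheorem{example}[te]{Example}

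\begin{document}

\begin{center}
{\bf PARALLEL ENDOMORPHISMS OF A PSEUDO-RIEMANNIAN METRIC:\\ ARBITRARY SELF ADJOINT FAMILIES, AND CLOSED MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Boubel parametrized the germs of metrics making parallel a semi-simple algebra $\sss$ and one nilpotent self adjoint endomorphism $N$ commuting with it. We replace $N$ by an arbitrary family of self adjoint endomorphisms, with no commutation assumption. The analytic germs are then in explicit bijection with a vector space, and every algebraic curvature tensor commuting with the data occurs. The latter may fail when a single skew adjoint nilpotent element is added. We then show that most of this local variety disappears on closed real analytic manifolds with finite fundamental group: there, every parallel nilpotent self adjoint endomorphism satisfies $N^3=0$, whatever the dimension and the signature.

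\medskip\noindent{\bf M.S.C.\@ 2020:} 53B30, 53C29, 53C50, secondary 53C12, 53C26.
\end{quote}

We describe the germs of metrics for which a given family of self adjoint endomorphisms is parallel, and we prove an obstruction to their appearing on closed manifolds.

\bigskip\noindent{\bf Motivation.} The parallel endomorphism fields of a pseudo-Riemannian manifold $(\MM,g)$ form an algebra, the commutant of the holonomy group. Its invertible self adjoint elements $U$ give the metrics $g(\,\cdot\,,U\,\cdot\,)$ having the same Levi-Civita connection as $g$. Boubel asked what this algebra may be, and which metrics produce it. For $g$ indecomposable, he found that its semi-simple part $\sss$ is of one of eight types \cite{B1}. He then parametrized the germs making parallel $\sss$ and one nilpotent self adjoint $N$ commuting with $\sss$ \cite{B2}. All Jordan types of $N$ occur; see also Bolsinov and Tsonev \cite{BT}. Two questions remain.
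\begin{center}
What happens with several self adjoint endomorphisms?\\
Which of these local structures exist on closed manifolds?
\end{center}

The method of \cite{B2} starts from the Jordan form of $N$, and families of operators have no such normal form. So only one simple configuration of two operators is treated there, and the general case is left open. We use no normal form of the operators. We show instead that their parallelism becomes a linear condition in the classical normal forms of the {\em metric}.

\medskip\noindent{\bf Theorem A.} {\slshape Let $\ee$ be generated by one of the eight algebras $\sss$ and by any set of self adjoint endomorphisms. The germs of analytic metrics making $\ee$ parallel are in explicit bijection with a vector space of convergent series. Every algebraic curvature tensor whose values commute with $\ee$ is the curvature at the origin of one of them. If $\sss=\R\Id$, all of $\ee$ is constant in geodesic normal coordinates, and the description extends to smooth metrics.}

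\medskip The precise statements are Theorem \ref{local} and Proposition \ref{smooth}. On the second question, Biswas and Dumitrescu \cite{BD} proved that a compact complex manifold with a holomorphic Riemannian metric has an infinite fundamental group. Such a metric amounts to a parallel self adjoint complex structure, so their result restricts $\sss$. Ours restricts the radical.

\medskip\noindent{\bf Theorem B.} {\slshape Let $(\MM,g)$ be a closed real analytic pseudo-Riemannian manifold with finite fundamental group. Then every parallel, nilpotent, self adjoint endomorphism field $N$ satisfies $N^3=0$.}

\medskip Geodesic completeness is not assumed. So if $N^3\neq0$, none of the holonomy groups built from $N$ in \cite{BT,B2} occurs on such a manifold. Moreover, two metrics on it with the same connection are related by an operator with Jordan blocks of size at most three (Corollary \ref{conseq}).

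\medskip\noindent{\em Remark.} The case $N\neq0$ does occur, see Example \ref{spheres}. I do not know whether $N^2\neq0$ does, nor whether Theorem B holds for smooth metrics.

\medskip\noindent{\bf Contents and structure of the article.} Part 1 shows that all covariant derivatives of the curvature are multilinear over the parallel self adjoint endomorphisms. Both theorems rest on this. Part 2 proves Theorem A and deduces a family of holonomy algebras. Part 3, independent of Part 2, proves Theorem B. Its main step shows that $\im N$ is tangent to the orbits of the isometry group. Part 4 shows that the self adjointness assumption cannot be dropped from Theorem A.

\medskip\noindent{\bf General setting and some general notation.} $(V,g_0)$ is a pseudo-Euclidean space of dimension $d$, and $\ee\subset\End(V)$ is a unital subalgebra stable by adjunction $a\mapsto a^*$. Its self adjoint elements form $\ee^+$. A superscript, as in $\mathfrak o(g_0)^N$, denotes a commutant. Manifolds are connected. The Levi-Civita connection is $\nabla$, with $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $R(u,v,w,z)=g(R(u,v)w,z)$. We denote by $\GG_\ee$ the set of germs at $0\in V$ of analytic metrics equal to $g_0$ at $0$, for which the elements of $\ee$ extend as parallel fields. These germs are taken up to analytic diffeomorphisms tangent to the identity.

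\section{Preliminaries: pure tensors}

Let $P\subset V$ be the sum of the images of the commutators $[a,b]$, for $a\in\ee^+$ and $b\in\ee$. It is stable by $\ee$, since $b'[a,b]=[a,b'b]-[a,b']b$.

\begin{de}
A multilinear form $T$ on $V$, of order at least two, is {\em pure} if it vanishes as soon as one argument is in $P$ and if, for each $a\in\ee^+$, the value $T(v_1,\dots,av_i,\dots,v_k)$ does not depend on $i$. A power series is pure if the polar forms of its homogeneous terms are.
\end{de}

The word comes from the theory of manifolds over commutative algebras \cite{VSS}, where $P=0$.

\begin{rem}\label{operations}
Purity is preserved by linear combinations, by permuting the arguments, and by applying an element of $\ee$ to one argument. It is also preserved by contracting, through $g_0$, one argument of a pure form with one argument of {\em another} pure form. Indeed, a self adjoint $a$ passes through the contraction. The same holds after complexification.
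\end{rem}

The next lemma is Proposition 1.8 of \cite{B1} and the remark following it. We recall the proof.

\begin{lem}\label{Rpure}
An algebraic curvature tensor whose values commute with $\ee$ is pure.
\end{lem}

\noindent{\bf Proof.} For $a\in\ee^+$, the form $R(u,v,aw,z)$ is skew in both pairs and satisfies the Bianchi identity. So it is symmetric in the two pairs, and $a$ may be moved to any argument. Then, for $b\in\ee$:
$$R(u,v,abw,z)=R(au,v,w,b^*z)=R(u,v,baw,z).$$
So $R$ vanishes on $P$.\qed

\begin{prop}\label{allpure}
If a smooth metric makes $\ee$ parallel, all the $\nabla^kR$ are pure, at every point.
\end{prop}

\noindent{\bf Proof.} We use induction on $k$. As $\ee$ is parallel, $\nabla^kR$ is pure with respect to all its arguments but the first. If $k=1$, the second Bianchi identity writes $(\nabla_uR)(v,v',w,z)$ as a sum of terms in which none of $u,w,z$ comes first. So it vanishes for $u\in P$, and $a\in\ee^+$ may be moved from $u$ to $z$. If $k\geqslant2$, the Ricci identity exchanges the first two arguments, up to contractions of $R$ with $\nabla^{k-2}R$. These are pure by Remark \ref{operations}, and we conclude in the same way.\qed

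\section{The germs of metrics making parallel a family of self adjoint endomorphisms}

\begin{notation}\label{types}
In this part, $\ee$ is generated by $\ee^+$ and by an algebra $\sss$ of one of the following types.

{\bf (1)} $\sss=\R\Id$.

{\bf (2)} $\sss$ is generated by a skew adjoint complex or paracomplex structure. Its eigenspaces give a splitting $V_\C=W\oplus W'$ into totally isotropic subspaces.

{\bf (3)} $\sss\simeq\mathbb H$ or ${\rm M}_2(\R)$ is generated by two anticommuting such structures. Then $V_\C=E\otimes S$ with $\dim S=2$, $\sss_\C=\End(S)$, and $g_0=\omega\otimes\epsilon$ for symplectic forms $\omega$ and $\epsilon$. Besides, $\ee_\C=\ee'\otimes\End(S)$, where $\ee'\subset\End(E)$ is stable by $\omega$-adjunction. The conjugation of $V_\C$ is the tensor product of antilinear maps $\sigma$ of $E$ and of $S$, compatible with $\omega$ and $\epsilon$.
\end{notation}

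\begin{rem}
These are five of the eight algebras of \cite{B1}. The other three are obtained by adding a self adjoint complex structure, so they are covered. Hence so is every indecomposable metric for which the radical of the algebra of parallel endomorphisms is generated, as an ideal, by self adjoint elements.
\end{rem}

\begin{de}
The vector space $\PP_\ee$ consists of the following convergent series.

{\bf (1)} The pure series $\varphi(x,u)$ on $V\times V$, quadratic in $u$, such that $\varphi(x,u+x)=\varphi(x,u)$. They are $O(|x|^2)$. The associated metric is
$$g_x(u,u)=g_0(u,u)+\varphi(x,u).$$

{\bf (2)} The real pure series $\varphi(x)=\sum_{p,q\geqslant2}\varphi_{p,q}$, with $\varphi_{p,q}$ of bidegree $(p,q)$ on $W\oplus W'$. For the associated metric, $W$ and $W'$ are isotropic and
$$g_x(w,w')=g_0(w,w')+\partial_w\partial_{w'}\varphi(x).$$

{\bf (3)} The series $f(z,\mu)=\sum_{n\geqslant4}f_n$ on $E\times S$, with $f_n$ of bidegree $(n,n-4)$ and $f(\sigma z,\sigma\mu)=\overline{f(z,\mu)}$, such that $X'(z,\mu)$ commutes with $\ee'$. Here $X$ is the $\omega$-Hamiltonian field of $f(\,\cdot\,,\mu)$ and $X'$ is its differential in $z$. The associated metric is built below, by solving equation (\ref{cut}).
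\end{de}

\begin{te}\label{local}
These constructions are bijections from $\PP_\ee$ onto $\GG_\ee$. Every algebraic curvature tensor whose values commute with $\ee$ is the curvature at the origin of an element of $\GG_\ee$.
\end{te}

For $\ee=\sss$, these are known normal forms. Type {\bf (1)} is that of geodesic normal coordinates, which the Gauss lemma characterizes. Type {\bf (2)} is that of Bochner coordinates \cite{Boc}. In both cases each class in $\GG_\sss$ has exactly one representative of the stated form. Type {\bf (3)} is Penrose's twistor construction \cite{Pe}, written with the prepotential of \cite{GIOS,DS}; we prove the version we need. What is new is the description of $\GG_\ee$ inside $\GG_\sss$.

\medskip\noindent{\bf Proof of Theorem \ref{local}, types (1) and (2).} Take $g=g_0+h\in\GG_\sss$ in normal form. We must show that $\ee$ is parallel if and only if $\varphi$ is pure. By Remark \ref{operations}, $\varphi$ is pure if and only if all the forms $\partial^jh(0)$ are. The linearized curvature is
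$$r(u,v,w,z)=\tfrac12\bigl(\partial_u\partial_wh(v,z)+\partial_v\partial_zh(u,w)-\partial_u\partial_zh(v,w)-\partial_v\partial_wh(u,z)\bigr).$$
Expand $g^{-1}$ as a geometric series in $h$. The formulas for the Christoffel symbols, the curvature and the covariant derivative only contract one factor with another; they involve no trace. As $h=O(|x|^2)$, we get
\begin{equation}\label{trees}
\nabla^kR(0)=\partial^kr(0)+Q_k,
\end{equation}
where $Q_k$ is at least quadratic in the $\partial^jh(0)$, $2\leqslant j\leqslant k$, and is obtained from them by the operations of Remark \ref{operations}.

If $\varphi$ is pure, so are the $\nabla^kR(0)$. Hence the endomorphisms given by their last two arguments commute with $\ee^+$. As $g$ is analytic, they span the holonomy algebra, so $\ee$ is parallel.

Conversely, suppose that $\ee$ is parallel and that the $\partial^jh(0)$ are pure for $j\leqslant k+1$. By (\ref{trees}) and Proposition \ref{allpure}, $\partial^kr(0)$ is pure. In type {\bf (1)}, let $h$ be homogeneous of degree $n$. Differentiating $h_x(x,\cdot\,)=0$ gives
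\begin{equation}\label{radial}
r_x(x,u,v,w)=\tfrac n2\bigl(\partial_vh(u,w)-\partial_wh(u,v)\bigr),\qquad r_x(x,u,x,u)=\tfrac{n(n+1)}2h_x(u,u).
\end{equation}
In type {\bf (2)}, with $x=w+w'$:
\begin{equation}\label{bochner}
r_x(w,w',w,w')=-\sum_{p,q}p(p-1)q(q-1)\varphi_{p,q}(x).
\end{equation}
The projections on $W$ and $W'$ are in $\ee_\C$. So in both cases $\partial^{k+2}h(0)$ is recovered from $\partial^kr(0)$ by the operations of Remark \ref{operations}. By induction, $\varphi$ is pure.

Finally, let $R$ be an algebraic curvature tensor whose values commute with $\ee$. Putting $r=R$ in (\ref{radial}) or (\ref{bochner}) defines a quartic $\varphi$, which is pure by Lemma \ref{Rpure}. Its metric has curvature $R$ at the origin, as a curvature tensor is determined by $R(x,u,x,u)$, and in type {\bf (2)} by $R(w,w',w,w')$.\qed

\noindent{\bf Proof of Theorem \ref{local}, type (3).} We work with holomorphic germs on $V_\C$ and deal with reality at the end.

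The pairs $(\lambda,\mu)\in S^2$ with $\epsilon(\lambda,\mu)=1$ form a copy of ${\rm SL}_2(\C)$. Let $D$ be the derivation along $\tau\mapsto(\lambda,\mu+\tau\lambda)$, viewed as a complex vector field on ${\rm SU}(2)$. A function on ${\rm SU}(2)$ has {\em weight} $k$ if $(\lambda,\mu)\mapsto(e^{i\tau}\lambda,e^{-i\tau}\mu)$ multiplies it by $e^{ik\tau}$. The operator $D$, from weight $k$ to weight $k+2$, is the $\overline\partial$ operator of $\mathcal O(k)$ on $\C{\rm P}^1$. So:

-- for $k\geqslant0$ it is onto, and its kernel consists of the polynomials of degree $k$ in $\lambda$;

-- for $k<0$ it is injective, and its image is orthogonal to the polynomials in $\mu$.

\medskip{\em Step 1: from the metric to $f$.} Write $T\MM=\mathcal E\otimes S$, with $S$ trivial and flat. By the Bianchi identity, $R(u\otimes\lambda,v\otimes\mu)=\epsilon(\lambda,\mu)\Psi(u,v)$, where $\Psi(u,v)\in\mathfrak{sp}(\mathcal E)$ and $\Psi(u,v)w$ is symmetric in $u,v,w$. Each $\mathcal E\otimes\lambda$ is a parallel distribution. We call its leaves the $\lambda$-leaves; they are totally geodesic and the connection is flat along them. Set
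$$\theta_\lambda(u\otimes\nu)=\epsilon(\lambda,\nu)u,\qquad\Omega_\lambda=\omega(\theta_\lambda\,\cdot\,,\theta_\lambda\,\cdot\,).$$
The $\Omega_\lambda$ span the K\"ahler forms. They are closed, and they determine $g$.

For $x$ near $0$, the $\lambda$-leaf of $x$ meets the $\mu$-leaf of $0$ at a point $\exp(z\otimes\mu)$. This defines $z(x;\lambda,\mu)\in E$, of weight 1. As $\exp$ is affine on $E\otimes\mu$, we have $z^*\omega=\Omega_\lambda$.

Along $s\mapsto\exp(sz\otimes\mu)$, the Jacobi field with $J(0)=0$ and $J'(0)=z\otimes\lambda$ reads $J=sz\otimes\lambda+\xi(s)\otimes\mu$ in a parallel frame, with $\xi''=-s\Psi(z,z)z$. When $\mu$ is replaced by $\mu+\tau\lambda$, the point $\exp(z\otimes\mu)$ stays in the same $\lambda$-leaf. So $Dz+\xi(1)=0$, that is,
\begin{equation}\label{cut}
Dz=X(z,\mu),
\end{equation}
where
\begin{equation}\label{X}
X(z,\mu)=\sum_{k\geqslant0}\frac{(\nabla^k_{z\otimes\mu,\dots,z\otimes\mu}\Psi)_0(z,z)z}{k!\,(k+2)(k+3)}.
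\end{equation}
By the second Bianchi identity and the flatness along the $\mu$-leaves, the numerator comes from a form symmetric in its $k+3$ arguments $z$. So $X'$ takes its values in the holonomy algebra, hence in $\mathfrak{sp}(E)^{\ee'}$. Thus $X$ is the Hamiltonian field of a series $f_g$ of the required form.

\medskip{\em Step 2: from $f$ to the metric.} Let $f$ be given. Use a Sobolev space on ${\rm SU}(2)$ of high order, so that it is an algebra. We have $X=O(|z|^3)$. By the implicit function theorem, the small solutions of weight 1 of (\ref{cut}) form a holomorphic family
$$z(x;\lambda,\mu)=\theta_\lambda(x)+O(|x|^3),\qquad x\in V_\C.$$
Similarly, the linear equation $DU=X'(z,\mu)U$ has a solution of weight 0, close to $\Id$, with mean value $\Id$ and with values in the algebra $\mathcal C=\End(E)^{\ee'}$. The product $U^*U$ is killed by $D$, so it depends on $x$ only. Replacing $U$ by $U(U^*U)^{-1/2}$, we may assume that $U\in{\rm Sp}(E)\cap\mathcal C$.

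Let $\rm d$ be the differential in $x$ and set $\theta_\lambda:=U^{-1}{\rm d}z$. Then $D\theta_\lambda=0$, so $\theta_\lambda$ is linear in $\lambda$. It is therefore an $E\otimes S$-valued coframe, equal to the identity at $0$. This defines a metric $g_f$ and an action of $\ee_\C$ on the tangent bundle. The forms $\Omega_\lambda=z^*\omega$ are closed. An almost hyper-Hermitian structure with closed K\"ahler forms is parallel \cite[Lemma 6.8]{Hi}; this is a pointwise linear statement, so it holds over $\C$. Hence $\End(S)$ is parallel.

Let $\Gamma$ be the connection form of $\mathcal E$. We have both
$${\rm d}\theta_\lambda+\Gamma\wedge\theta_\lambda=0\quad\text{and}\quad{\rm d}\theta_\lambda+U^{-1}{\rm d}U\wedge\theta_\lambda=0.$$
So $\Gamma=U^{-1}{\rm d}U$ on $\ker\theta_\lambda$. These kernels span the tangent space. Thus $\Gamma$ takes its values in $\mathcal C$, and $\ee$ is parallel.

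\medskip{\em Step 3: the two constructions are inverse of each other.} Given $g$, Step 1 maps $(\MM,0)$ to the manifold of small solutions of (\ref{cut}). This map is tangent to the identity and respects the $\Omega_\lambda$. So $g_{f_g}$ is equivalent to $g$.

Given $f$, let $\widetilde z$ and $\widetilde X$ be obtained from $g_f$ by Step 1. Both $z$ and $\widetilde z$ have the $\lambda$-leaves as fibres, and they have the same 1-jet at $0$. So $\widetilde z=\Phi(z;\lambda,\mu)$ with $\Phi=z+\sum_{m\geqslant2}\Phi_m$, and
$$D\Phi+\Phi'X=\widetilde X\circ\Phi.$$
Here subscripts denote degrees in $z$, and the coefficients of $\Phi_m$ have weight $1-m<0$. Suppose that $\Phi_k=0$ and $\widetilde X_k=X_k$ for $2\leqslant k<m$. Then $D\Phi_m=\widetilde X_m-X_m$. The right side is polynomial in $\mu$, so both sides vanish, and $\Phi_m=0$. By induction $\widetilde X=X$.

The map $g\mapsto f_g$ commutes with conjugation. A germ equivalent to its conjugate is real in normal coordinates. So real germs correspond to real series. Finally, by (\ref{X}), a given curvature tensor is obtained with $X=\frac16\Psi(z,z)z$.\qed

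In type {\bf (1)}, analyticity is not needed.

\begin{prop}\label{smooth}
Let $g$ be a smooth metric written in normal coordinates, and let $a$ be $g_0$-self adjoint. Then $a$ extends as a parallel field if and only if, at every point,
$$g(au,v)=g(u,av)\quad\text{and}\quad\partial_{aw}g(u,v)=\partial_wg(au,v).$$
In that case the parallel field is constant in these coordinates.
\end{prop}

\noindent{\bf Proof.} If $a$ is parallel, Lemma \ref{Rpure} gives $R(u,av)u=aR(u,v)u$. So $a$ maps Jacobi fields to Jacobi fields. Hence it commutes with the differential of $\exp$, and is constant. A constant $g$-self adjoint $a$ is parallel if and only if the Christoffel symbols satisfy $\Gamma(u,av)=a\Gamma(u,v)$. As $\Gamma$ is symmetric, this means that $a$ may be moved between the three arguments of $g(\Gamma(u,v),w)$. That form and $\partial_wg(u,v)$ are linear combinations of permutations of each other.\qed

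The following corollary extends to non principal algebras the construction of commutants as holonomy algebras in \cite{BT,B2}.

\begin{cor}
Let $A$ be a commutative unital algebra of self adjoint endomorphisms. If the $A$-module $V$ has a direct summand isomorphic to $A^2$, then $\mathfrak o(g_0)^A$ is the holonomy algebra of a germ of polynomial metric.
\end{cor}

\noindent{\bf Proof.} Write $V=Ae_1\oplus Ae_2\oplus V'$, with coordinates $\ell_i:V\to A$ and projections $p_i$ on $Ae_i$. View $\gamma\in\mathfrak o(g_0)^A$ as a 2-form. The maps $\pi_i\gamma=\gamma(p_i\,\cdot\,,\cdot\,)+\gamma(\,\cdot\,,p_i\,\cdot\,)$ are commuting projections of $\mathfrak o(g_0)^A$. The polynomial
$$\varphi^{\gamma,k}(x,u)=\gamma\Bigl(x,\ \ell_1(x)^k\bigl(\ell_1(x)\ell_2(u)-\ell_2(x)\ell_1(u)\bigr)u\Bigr)$$
is in $\PP_A$. By (\ref{radial}), its linearized curvature satisfies
$$r_{e_1}(e_1,e_2,\cdot\,,\cdot\,)=\tfrac{k+2}4\,T_k\gamma,\qquad T_k=2+(k+1)\pi_1+\pi_2+(k+2)\pi_1\pi_2.$$
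Each $T_k$ is invertible. Choose $\gamma_0,\gamma_1,\dots$ such that the $T_k\gamma_k$ form a basis, and take $\varphi=\varepsilon\sum_k\varphi^{\gamma_k,k}$. By (\ref{trees}), for small $\varepsilon\neq0$ the $(\nabla^k_{e_1,\dots,e_1}R)_0(e_1,e_2)$ span $\mathfrak o(g_0)^A$. The holonomy algebra contains them, and it commutes with $A$.\qed

\section{Closed manifolds with finite fundamental group}

Passing to the universal cover, we assume that $(\MM,g)$ is closed, real analytic and simply connected. It has no nonzero parallel vector field: the dual 1-form would be exact, so would vanish somewhere.

Let $N$ be parallel, self adjoint and nilpotent. Let $G$ be the identity component of the group of isometries preserving $N$, and $K$ a maximal compact subgroup. Their Lie algebras $\mathfrak g$ and $\kk$ consist of Killing fields. Set $O_x=\{X(x);X\in\mathfrak g\}$ and $s=\max_x\dim O_x$. A vector field $X$ is in $\mathfrak g$ if and only if $\nabla X$ is skew adjoint and commutes with $N$. Hence $N\mathfrak g\subset\mathfrak g$ and $NO\subset O$.

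\begin{reminder}\label{gromov}
We use two facts on the rigid, volume preserving, analytic structure $(g,N)$ of the closed simply connected manifold $\MM$.

{\bf (i)} If $v\in T_x\MM$ and $B\in\mathfrak o(g_x)^N$ satisfy $\nabla_v\nabla^kR=B\cdot\nabla^kR$ for all $k$, there is an $X\in\mathfrak g$ with $X(x)=v$ and $\nabla X(x)=B$ (Nomizu \cite{No}, Gromov \cite{Gr}).

{\bf (ii)} The orbits of $G$ are compact and its isotropy groups have finitely many components (Gromov \cite[\S\S3.5, 3.7]{Gr}; see also \cite{DA}). So by Montgomery's theorem \cite{Mo}, $K$ is transitive on each orbit of $G$. Thus $O_x=\{X(x);X\in\kk\}$.
\end{reminder}

Let $\FF$ be a component of the bundle of frames $V\to T_x\MM$ respecting $g$ and $N$. It is a principal bundle with connected group. For some large $k_0$, let $\kappa$ be the map giving the components of $(\nabla^kR)_{k\leqslant k_0}$ in a frame.

\begin{lem}\label{poly}
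Transport a frame parallelly along $\tau\mapsto\exp(\tau Nw)$, for $w$ small. At $\tau=1$, the value of $\kappa$ is polynomial in $w$. The components of a Jacobi field $J(1)$ are polynomial in $w$, $J(0)$ and $J'(0)$. The degrees are bounded and the coefficients are analytic functions of the initial frame.
\end{lem}

\noindent{\bf Proof.} Let $N^n=0$. By Proposition \ref{allpure}, $\nabla^n_{Nw,\dots,Nw}\nabla^kR=0$, as all the factors $N$ may be gathered in one argument. So Taylor's formula for $\kappa$ is finite. The Jacobi equation reads $J''=N^2R(w,J)w$, and $R(w,\cdot\,)w$ commutes with $N$. So its solution by iterated integrals is a finite sum.\qed

The next lemma is standard in Gromov's theory.

\begin{lem}\label{invariants}
There are a vector valued rational function $a/b$ and a $K$-invariant analytic function $\chi\not\equiv0$ on $\FF$ with the following property. On the projection $\Omega\subset\MM$ of $\{\chi\neq0\}$, the function $(a/b)\circ\kappa$ descends to an analytic map $\rho$, and $\ker{\rm d}\rho=O$ has dimension $s$.
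\end{lem}

\noindent{\bf Proof.} Take $k_0$ so large that the generic rank of $\kappa$ no longer increases with it. By Reminder \ref{gromov} {\bf (i)}, $\ker{\rm d}\kappa$ then projects generically onto $O$. The complex Zariski closure of $\kappa(\FF)$ is irreducible, defined over $\R$, and stable by the complexified structure group. By Rosenlicht's theorem \cite{Ro}, finitely many real invariant rational functions $a/b$ separate its generic orbits. So generically, $\ker{\rm d}\rho=O$. As $O\subset\ker{\rm d}\rho$ wherever $\rho$ is defined, we may take for $\chi$ the product of $b\circ\kappa$ and of sums of squares of suitable minors.\qed

\begin{prop}\label{tangent}
On the dense open set $\Omega$, we have $\im N\subset O$.
\end{prop}

The idea is the following. Otherwise the orbit space has directions in which the volume density is the square root of a polynomial, and this makes the total volume infinite. Two things must be checked: points are counted with bounded multiplicity, and these directions can be followed indefinitely, even if $g$ is incomplete.

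Below, ``definable'' means globally subanalytic. We use the standard properties of such sets \cite{DM}: stability under first order definitions, $C^1$ cell decomposition, definable choice, and uniform bounds on the number of components in a family. We embed $\MM$ analytically in a Euclidean space. Norms of tangent vectors refer to this embedding.

\medskip\noindent{\bf Proof.} By analyticity, each inclusion $\im N^i\subset O$ either holds on all of $\Omega$ or fails on a dense open subset. Suppose it fails for $i=1$. Let $j$ be the largest exponent for which it fails, and set $c=N^j$. Then $\im c^2\subset O$ on $\Omega$.

\medskip{\em Step 1: coordinates on the local orbit space.} Choose $p\in\Omega$ near which $O+\im c$ has constant rank $s+q$, with $q\geqslant1$. Let $\Sigma$ be a small analytic disc through $p$, complementary to $O+\im c$. As $c(O+\im c)\subset O$, we may choose coordinates $y=(y_1,\dots,y_m)$ on $\Sigma$ such that $c\partial_{y_1},\dots,c\partial_{y_q}$ is a basis of $(O+\im c)/O$. For small $t\in\R^q$, set
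$$\Phi(y,t)=\exp_y\Bigl(\sum_{i\leqslant q}t_i\,c\partial_{y_i}\Bigr).$$
This is a transversal to the orbits. Shrink $\Sigma$, so that all data are analytic near its closure. Projecting along the orbits defines, near $\Sigma$, a submersion $F=(y,t)$ with kernel $O$. We claim that it satisfies three identities:
\begin{gather}
\rho=r\circ F,\label{id1}\\
{\rm d}y\circ c=0,\qquad{\rm d}t\circ c=\alpha(y)\,{\rm d}y,\label{id2}\\
\sum_I\beta_I\otimes\beta_I=(\Pi\circ F)\ \upsilon\otimes\upsilon.\label{id3}
\end{gather}
In (\ref{id1}), $r(y,t)$ is rational in $t$ with analytic coefficients, and is an immersion along $\{t=0\}$. In (\ref{id2}), $\alpha(y)$ is an analytic $q\times m$ matrix whose first $q$ columns form the identity. In (\ref{id3}), $\upsilon=F^*({\rm d}y_1\wedge\dots\wedge{\rm d}t_q)$. The form $\beta_I$ is the volume form contracted with $X_{i_1},\dots,X_{i_s}$, for $I=(i_1<\dots<i_s)$ and $(X_i)$ an orthonormal basis of $\kk$ for an invariant scalar product. The function $\Pi(y,t)$ is polynomial in $t$ with analytic coefficients, and $\Pi(y,0)>0$.

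Identity (\ref{id1}) holds with $r=\rho\circ\Phi$, by Lemmas \ref{poly} and \ref{invariants}.

Each $\beta_I$ is a multiple $b_I\upsilon$ of $\upsilon$, and $\sum b_I^2$ is constant along the orbits. Besides, $b_I\circ\Phi=\vol(X_{i_1},\dots,X_{i_s},\partial_y\Phi,\partial_t\Phi)$. All these vectors are values of Jacobi fields, so Lemma \ref{poly} gives (\ref{id3}).

For (\ref{id2}), note that $c$ descends to an endomorphism field $C$ of the local orbit space. It has rank $q$, satisfies $C^2=0$, and its Nijenhuis tensor vanishes. Modulo $\im c^2$, the Jacobi equation along our geodesics is $J''=0$. So for $i\leqslant q$, both $\partial_{t_i}\Phi$ and $c\partial_{y_i}\Phi$ equal the parallel transport of $c\partial_{y_i}$, modulo $\im c^2\subset O$. Hence $C\partial_{y_i}=\partial_{t_i}$. It follows that $C\partial_{t_i}=0$ and that $C\partial_{y_k}=\sum_l\alpha_{lk}\partial_{t_l}$ for all $k$. The Nijenhuis tensor on $(\partial_{y_i},\partial_{y_k})$ is then $\sum_l(\partial_{t_i}\alpha_{lk})\partial_{t_l}$. So $\alpha$ does not depend on $t$.

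\medskip{\em Step 2: a finite integral.} The functions $r$, $\alpha$ and $\Pi$ are now fixed, and make sense for $t$ large. Let $\YY$ be the set of all germs $F=(y,t)$ of analytic maps to $\Sigma\times\R^q$, at points $x\in\Omega$, that satisfy (\ref{id1})--(\ref{id3}) and are such that $r$ is defined and immersive at $F(x)$.

By (\ref{id1}), such a germ is a submersion with kernel $O$, and it is determined by $(x,F(x))$. Indeed, near this point its graph is the set $\{(x',z);\rho(x')=r(z)\}$. So $\YY$ identifies with a submanifold of $\MM\times\Sigma\times\R^q$. It is definable, since being locally a graph and satisfying (\ref{id2}) and (\ref{id3}) are first order conditions. The projection $\YY\to\MM$ is a local diffeomorphism. Its fibres are discrete, so their cardinality is bounded. Hence $\YY$ has finite volume for the pull back of $|\vol|$.

The group $K$ acts on $\YY$ and preserves the submersion $F:\YY\to\Sigma\times\R^q$. So each nonempty fibre $F^{-1}(z)$ contains an orbit $K/K_x$, of the same dimension $s$. By (\ref{id3}), the density $|\vol/\upsilon|$ on this orbit is $\sqrt{\Pi(z)}$ times that of the normal homogeneous metric. As $K$ has finitely many orbit types on $\MM$, the total volumes of these metrics are bounded below. By Fubini's theorem:
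\begin{equation}\label{finite}
\int_{F(\YY)}\sqrt{\Pi(y,t)}\,{\rm d}y\,{\rm d}t<\infty.
\end{equation}
Let $\YY_y$ be the fibre of $\YY$ over $y\in\Sigma$. We will show that, for almost all $y$, the set $t(\YY_y)$ is dense in $\R^q$. Being definable, it then has full measure. This contradicts (\ref{finite}), since $\Pi(y,\cdot\,)$ is a nonzero polynomial.

\medskip{\em Step 3: a bound along generic fibres.} At a point of $\YY$, let $\Lambda$ be the least norm of a right inverse of ${\rm d}y$. We claim that $\Lambda$ is bounded on $\YY_y$ for almost all $y$. This is a version of the asymptotic Sard theorem of \cite{KOS}.

If not, the definable set of those $y$ for which it is unbounded contains a box $Q$. Definable choice gives a definable family of sections $Q\to\YY$, indexed by $\varepsilon\in\,]0,1[$, along which $\Lambda>1/\varepsilon$. Let $x_\varepsilon:Q\to\MM$ be their projections. Almost everywhere, ${\rm d}x_\varepsilon$ is a right inverse of ${\rm d}y$, so $\|{\rm d}x_\varepsilon\|>1/\varepsilon$. Yet the coordinates of $x_\varepsilon$ are bounded. On each line parallel to an axis they are piecewise monotonic, with a uniformly bounded number of pieces. So $\int_Q\|{\rm d}x_\varepsilon\|$ is bounded independently of $\varepsilon$, a contradiction.

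\medskip{\em Step 4: continuation along a leaf.} Take $y_0\in\Sigma$ such that $\Lambda$ is bounded on $\YY_{y_0}$. Let $L$ be the leaf through $y_0$ of the parallel distribution $\im c$, and $\widetilde L$ its universal cover. As $\MM$ is closed, $\widetilde L$ is complete for the auxiliary Riemannian metric.

The germ at $y_0$ of the map $F$ of Step 1 continues analytically along every path in $L$. Indeed, work in a foliation chart. By (\ref{id2}), $y$ is constant on plaques, so it extends to a connected neighbourhood of the whole plaque. By analyticity, $\alpha(y){\rm d}y$ still vanishes on $\ker c$ there. So $\eta(cv)=\alpha(y){\rm d}y(v)$ defines a 1-form along the leaves. It is closed along the leaves, again by analyticity, and $t$ extends as its primitive.

We get a germ $F$ at each point of $\widetilde L$, with $y=y_0$ at that point. Identities (\ref{id1})--(\ref{id3}) persist, the first one on $\FF$ after clearing denominators. The germ is in $\YY_{y_0}$ as soon as $\chi$ does not vanish identically above the point and $r$ is defined and immersive at $(y_0,t)$. These conditions are the non vanishing of analytic functions, and they hold at the base point. So they hold on a dense subset of $\widetilde L$.

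At a point of this subset, take $e\in\R^q$ and $w$ with ${\rm d}y(w)=(e,0)$ and $\|w\|\leqslant\Lambda\|e\|$. Then $cw$ is tangent to $L$ and ${\rm d}t(cw)=e$. As $c$ is bounded on $\MM$, the differential of $t:\widetilde L\to\R^q$ has a uniformly bounded right inverse. By continuity this holds on all of $\widetilde L$. By completeness, the straight lines of $\R^q$ lift to $\widetilde L$, so $t$ is onto. The image of a dense subset is dense, so $t(\YY_{y_0})$ is dense in $\R^q$.\qed

The next lemma uses the maximum principle for manifolds over local algebras; compare Gaisin \cite{Ga}.

\begin{lem}\label{liouville}
For $X,Y,Z\in\mathfrak g$:
$$N\nabla_YX=\tfrac12N[Y,X]\quad\text{and}\quad NR(Y,Z)X=-\tfrac14N[[Y,Z],X].$$
\end{lem}

\noindent{\bf Proof.} Set $f_j=g(N^jX,Y)$. As $\nabla X$ and $\nabla Y$ commute with $N$, we have ${\rm d}f_j={\rm d}f_{j-1}\circ N$. Suppose that some $f_j$ with $j\geqslant1$ is not constant, and take the largest such $j$. Then ${\rm d}f_j\circ N=0$. On a nonempty regular level of $f_j$, which is compact, $f_{j-1}$ has a maximum. There ${\rm d}f_{j-1}$ is a multiple of ${\rm d}f_j$. So ${\rm d}f_j={\rm d}f_{j-1}\circ N=0$, which is absurd.

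Thus $f_1$ is constant, which reads $N(\nabla_XY+\nabla_YX)=0$. This is the first formula. The second follows from it and the Jacobi identity.\qed

\noindent{\bf Proof of Theorem B.} Write $\kk$ as the sum of its centre and of simple ideals $\kk_i$. If $N\kk_i\neq0$, let $j_i\geqslant1$ be the largest integer such that all the fields of $N\kk_i$ are everywhere tangent to $\im N^{j_i}$. Take $p\in\Omega$ such that, for each such $i$, the subspace
$$\mathfrak l_i=\{Z\in\kk_i;\ NZ(p)\in\im N^{j_i+1}\}$$
is different from $\kk_i$. By analyticity, these points are dense.

We claim that $\mathfrak l_i=0$. For $Z\in\mathfrak l_i$ and $X,X'\in\kk_i$, Lemmas \ref{liouville} and \ref{Rpure} give, at $p$:
$$N[[Z,X],X']=-4R(NZ,X)X'\in\im N^{j_i+1}.$$
So $\mathfrak l_i$ is stable by the products $\operatorname{ad}X'\operatorname{ad}X$, hence by their commutators. As $[\kk_i,\kk_i]=\kk_i$, it is an ideal, and the claim follows.

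Now take $v\in T_p\MM$. By Proposition \ref{tangent}, there is a $Y\in\kk$ with $Y(p)=Nv$. For every $X\in\kk$, Lemma \ref{liouville} gives, at $p$:
\begin{equation}\label{last}
N[Y,X]=2N\nabla_{Nv}X=2N\nabla_v(NX).
\end{equation}
The left side vanishes if $X$ is central, or if $X\in\kk_i$ with $N\kk_i=0$. If $X$ is in another $\kk_i$, then $NX$ is a section of the parallel bundle $\im N^{j_i}$. So the right side is in $\im N^{j_i+1}$, and $[Y,X]\in\mathfrak l_i=0$.

Thus both sides of (\ref{last}) vanish for all $X\in\kk$. So $\nabla(N^2X)=0$ on a dense set, and $N^2X$ is parallel, hence zero. Therefore $N^2O=0$. By Proposition \ref{tangent}, $N^3=0$.\qed

\begin{cor}\label{conseq}
Let $(\MM,g)$ be as in Theorem B.

{\bf (a)} If a metric $g(\,\cdot\,,U\,\cdot\,)$ has the same Levi-Civita connection as $g$, the Jordan blocks of $U$ have size at most three.

{\bf (b)} The product of any three parallel nilpotent self adjoint endomorphisms vanishes.

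{\bf (c)} Every parallel nilpotent endomorphism $U$ satisfies $U^6=0$.
\end{cor}

\noindent{\bf Proof.} For {\bf (a)}, the nilpotent part of $U$ is parallel and self adjoint.

Let $\ee$ be the algebra of all parallel endomorphisms. By Lemma \ref{Rpure}, the curvature vanishes on the parallel subbundle $P$. So $P$ is spanned by parallel fields, and $P=0$. Thus $\ee^+$ is central. Its nilpotent elements form a vector space, and {\bf (b)} follows by polarization.

In {\bf (c)}, $U^*$ commutes with $U$, since $U+U^*$ is central. So $U+U^*$ and $U^*U$ are nilpotent elements of $\ee^+$. Now cube the identity $U^2=(U+U^*)U-U^*U$ and apply {\bf (b)}.\qed

\begin{example}\label{spheres}
The following metric is of the kind used in \cite{BGZ} to obtain non compact isometry groups. Take $\MM=S^3\times(S^3)^3$. Let $(\sigma^1,\sigma^2,\sigma^3)$ be a left invariant orthonormal coframe of the first factor. On the three other factors, let $\xi_i$ be the Hopf fields and $\theta^i$ the Hopf connection forms. Let $g'$ be the pull back of the metric of $(S^2)^3$. Set
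$$g=\sum_i(\sigma^i\otimes\theta^i+\theta^i\otimes\sigma^i)+g',\qquad N=\sum_i\sigma^i\otimes\xi_i.$$
The $\xi_i$ are Killing fields and $g(\xi_i,\cdot\,)=\sigma^i$. So the $\sigma^i(\gamma')$ are constant along each geodesic $\gamma$, and the projection on the first factor is an affine map. Hence the pull back $\sum_i\sigma^i\otimes\sigma^i=g(N\,\cdot\,,\cdot\,)$ of the round metric is parallel. Thus $N$ is parallel and self adjoint, with $N\neq0=N^2$.
\end{example}

\section{An obstruction created by a skew adjoint nilpotent endomorphism}

\begin{prop}
There is an algebra $\ee$, generated by a skew adjoint paracomplex structure, two self adjoint elements and one skew adjoint nilpotent element, such that the curvature tensors at the origin of the metrics making $\ee$ parallel do not form a vector space.
\end{prop}

\noindent{\bf Proof.} Let $A=\R[s,t]/(s^3,t^3)$ and let $\ell:A\to\R$ be the coefficient of $s^2t^2$. Let $W$ be the free $A$-module with basis $(p,q,x,\hat x,y,\hat y)$ and $W'$ its dual module. On $V=W\oplus W'$, make $W$ and $W'$ isotropic and set $g_0(w,\xi)=\ell(\xi(w))$. Set
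$$\omega=p^*\wedge q^*+s\,\hat x^*\wedge x^*+t\,\hat y^*\wedge y^*.$$
Define $U$ by $Uw=\omega(w,\cdot\,)$ on $W$ and $U=0$ on $W'$. It is skew adjoint and $U^2=0$. Let $\ee$ be generated by $s$, $t$, $U$ and the paracomplex structure with eigenspaces $W$ and $W'$.

\medskip{\em A quadratic identity.} Take a smooth metric making $\ee$ parallel. For $w_i\in W$ and $\xi_i\in W'$, the Bianchi identities show that $\nabla^2_{w_0,\xi_0}R(w_1,\xi_1,w_2,\xi_2)$ is symmetric in the $\xi_i$, and that $\nabla^2_{\xi_0,w_0}R(w_1,\xi_1,w_2,\xi_2)$ is symmetric in the $w_i$. As $U$ is parallel and skew adjoint, $(x,Uy)$ may be replaced by $(y,Ux)$ in either pair of arguments of $R$. Finally $Ux\in sV$, $Uy\in tV$ and $s^3=t^3=0$. So by Proposition \ref{allpure}:
\begin{align*}
0&=\nabla^2_{x,Uy}R(x,Uy,x,Uy)=\nabla^2_{x,Uy}R(y,Ux,x,Uy)=\nabla^2_{x,Ux}R(y,Uy,x,Uy),\\
0&=\nabla^2_{Ux,y}R(y,Ux,y,Ux)=\nabla^2_{Ux,y}R(x,Uy,x,Uy)=\nabla^2_{Ux,x}R(y,Uy,x,Uy).
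\end{align*}
By the Ricci identity,
\begin{equation}\label{obstruction}
\bigl(R(x,Ux)\cdot R\bigr)(y,Uy,x,Uy)=0.
\end{equation}

{\em Two curvature tensors.} For $\xi\in W'$, consider the quadratic vector fields on $W$:
\begin{align*}
Z^1_\xi&=2\,\xi(\hat x)\,q^*x^*\,\hat x+s\,(x^*)^2\bigl(\xi(\hat x)p+\xi(p)\hat x\bigr),\\
Z^2_\xi&=-2\,\xi(\hat y)\,p^*y^*\,\hat y+t\,(y^*)^2\bigl(\xi(\hat y)q+\xi(q)\hat y\bigr).
\end{align*}
Set $R_i(W,W)=R_i(W',W')=0$ and $R_i(w,\xi)w'=\partial_w\partial_{w'}Z^i_\xi$, with the dual action on $W'$. As $\xi'(Z^i_\xi)$ is symmetric in $\xi$ and $\xi'$, the $R_i$ are algebraic curvature tensors. Their values commute with $\ee$ because the $Z^i_\xi$ preserve $\omega$. For instance,
$$\omega(Z^1_\xi,\cdot\,)={\rm d}\bigl(s\,\xi(\hat x)\,q^*(x^*)^2+\tfrac13s^2\,\xi(p)\,(x^*)^3\bigr).$$
The values of $R_1$ annihilate $p$, $\hat x$, $q^*$ and $x^*$, hence $R_1$ itself. So $R_1$ is the curvature of a symmetric space, which makes $\ee$ parallel. The same holds for $R_2$.

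Now take $R=R_1+R_2$ and $B=R(x,Ux)$. We find $Bx=-2s^2p$, $By=0$, $BUy=0$ and $R(y,Uy)p=2t\hat y$. So the left side of (\ref{obstruction}) equals
$$2\,g_0(2s^2t\hat y,Uy)=-4.$$
Hence $R_1+R_2$ is the curvature of no metric making $\ee$ parallel.\qed

\end{document}
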